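# Entanglement entropy in two dimensional QCD at finite $N_c$: stable hadrons and the Kolmogorov-Sinai bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the entanglement between partons below and above a momentum fraction $x_0$ in two dimensional QCD on the light front. The number of colors and the positive quark masses are arbitrary, and the Fock space is not truncated. We prove that the eigenstates of discrete light-cone quantization below the two-hadron threshold have continuum limits as the resolution $K\to\infty$, and that their entropy is $\kappa(x_0)\ln K+o(\ln K)$. Here $\kappa$ is the probability of finding partons on both sides of the cut. The bound of 1 on the entropy per unit rapidity, known for the large-$N_c$ meson, therefore holds for every meson, baryon and nucleus below threshold. In general the rate differs from the cumulative parton distribution. For any color singlet state with mean squared mass $M^2$, pure or mixed, we prove that the rate is at most $M/\mu$, where $\mu$ is the lightest hadron mass. For regular wave functions we also derive the finite term, and evaluate it for the chiral baryon.

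## I. Introduction

A hadron is a pure state, but a probe that resolves only some of its partons sees a mixed one. The resulting entropy has been related to parton distribution functions (PDFs) and to particle production at high energy, where it grows linearly with rapidity [2,3]. In two dimensional (2D) QCD it can be derived from a Hamiltonian.

Liu, Nowak and Zahed [1] did so for the 't Hooft meson [4] at $N_c=\infty$, using discrete light-cone quantization (DLCQ) with resolution $K$ (their $\Lambda^-$). For a cut at $x_0\le\frac12$ they found

$$S(x_0)=C(x_0)\ln K+\text{finite},\qquad C(x_0)=\int_0^{x_0}dx\,f_1(x),\tag{1}$$

where $f_1$ is the sum of the quark and antiquark PDFs. They identified $\chi=\ln K$ with the rapidity, and read $C\le1$ as a Kolmogorov-Sinai bound. Their derivation uses the two-body form of the state and assumes that the discrete wave function converges. For states with up to $n$ partons, their bound on the rate can be as large as $n-1$. They expected the relation with the PDF to extend to baryons, and proposed a model nucleus with entropy proportional to $K$.

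The same authors later observed that momentum conservation produces a single factor of $\ln K$ for strongly ordered soft gluons [5]. Color and momentum entanglement in the proton were computed in its lowest Fock sectors [6], and valence-sea entanglement in 2D QCD was studied numerically at finite $N_c$ [7]. Zhang et al. expressed the entropy of one-parton subsystems through transverse momentum distributions [8,9]. In their truncated proton, the logarithm in the gluon entropy is weighted by the probability that a gluon is present [9]. They also note that subsystems with several partons cannot in general be reconstructed from one-body distributions. The convergence of DLCQ and related truncations has been examined numerically [11,12], but we know of no proof at finite $N_c$.

In this work we determine the rate for the exact eigenstates at any $N_c$, with all Fock sectors kept. Each group of partons that can be translated independently contributes at most $\ln K$ to the entropy. We show that each such group costs at least the mass of a hadron, so that an eigenstate below threshold contains only one. The strategy is that of the Hunziker-van Winter-Zhislin theorem, with ideas from concentration-compactness [13], localization in Fock space [14], and Mosco convergence of quadratic forms [15]. The estimates required on the light front are all proved here.

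Section II sets up the Hamiltonian and states three lemmas. Section III derives the continuum limit and the entropy of a stable hadron. Section IV treats multi-hadron states, and Section V concludes. The lemmas and the finite term are proved in the Appendices.

## II. Discrete light-cone quantization at finite $N_c$

### A. Hamiltonian

We take $SU(N_c)$ with $N_c\ge2$, and $N_f$ flavors with masses $m_f\ge m>0$. We use light-cone gauge, antiperiodic quarks, and the usual omission of zero modes [10,11]. Momentum fractions are $x=k/K$ with $k=\frac12,\frac32,\dots$, and $2K$ is an integer. The operator $b_{x\alpha}$ annihilates a parton. Its label $\alpha$ takes $d=2N_cN_f$ values, covering quarks and antiquarks of each color and flavor.

On color singlets of total momentum 1, the squared mass is

$$H_K=\sum_{x,\alpha}\frac{m_\alpha^2}{x}\,b^\dagger_{x\alpha}b_{x\alpha}+\frac{g^2}{\pi K}\sum_{a}\sum_{q=1/K,\,2/K,\dots}\frac{J_q^{a\dagger}J_q^a}{q^2},\tag{2}$$

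$$J^a_q=\sum_x b_x^\dagger t^a b_{x+q}+\sum_{0<y<q}\theta^a_{\alpha\beta}\,b_{q-y,\beta}\,b_{y\alpha}.\tag{3}$$

Here $t^a=T^a$ on quarks and $-T^{a*}$ on antiquarks. The tensor $\theta^a$ contracts a quark and an antiquark of the same flavor with $T^a$. The ordering in (2) includes the self-induced inertias. The net flavor numbers $Q\in\mathbb Z^{N_f}$ are conserved, and in sector $Q$ we take $2K\equiv\sum_fQ_f$ mod 2.

At finite $K$, every momentum integral $\int dx$ stands for $K^{-1}\sum_x$. A state is a sequence of antisymmetric wave functions $\Psi_n$ on the simplices $x_i>0$, $\sum_ix_i=1$, with $\|\Psi\|^2=\sum_{n\ge1}\int d^{n-1}x\,|\Psi_n|^2$. If $e_i$ is the $i$th unit vector, the current acts as

$$(J_q^a\Psi)_n(x)=\sum_it_i^a\Psi_n(x+qe_i)+\sqrt{(n+1)(n+2)}\int_0^qdy\;\theta^a\Psi_{n+2}(y,q-y,x).\tag{4}$$

We call the two terms $J'_q$ and $J''_q$. The vacuum component of $J^a_q\Psi$ vanishes for singlets and is always omitted. The expectation value of (2) is

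$$\mathcal E[\Psi]=\Big\langle\sum_i\frac{m_i^2}{x_i}\Big\rangle+\frac{g^2}{\pi}\sum_a\int_0^\infty\frac{dq}{q^2}\,\|J^a_q\Psi\|^2 .\tag{5}$$

Since $\sum_i1/x_i\ge n^2$,

$$\langle n^2\rangle\le\mathcal E/m^2.\tag{6}$$

### B. Continuum theory and thresholds

The continuum theory is the quadratic form (5) with Lebesgue integrals, on all wave functions for which it is finite. These are automatically singlets (Appendix A). An eigenstate obeys $\mathcal E(\phi,\psi)=E\langle\phi,\psi\rangle$ for all $\phi$ of finite energy.

Let $\mu_Q^2$ be the infimum of $\mathcal E$ over normalized continuum states of charge $Q$, with $\mu_Q=\infty$ if there are none of finite energy. Define

$$\mu=\min_Q\mu_Q,\qquad \Sigma_Q=\inf\{\mu_{Q_1}+\dots+\mu_{Q_h}:\ h\ge2,\ Q_1+\dots+Q_h=Q\}.\tag{7}$$

By (6), $\mu_Q\ge m\max(2,\sum_f|Q_f|)$, so the minimum exists and is positive. We call a level *stable* if its mass is below the threshold $\Sigma_Q$.

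Let $\phi$ have finitely many Fock components, each continuous on the closed simplex, and let $\phi^K$ be its restriction to the momentum grid. Then $\|\phi^K\|\to\|\phi\|$. We say that $\Psi_K\to\psi$ *weakly* if the norms are bounded and $\langle\phi^K,\Psi_K\rangle\to\langle\phi,\psi\rangle$ for all such $\phi$. The convergence is *strong* if also $\|\Psi_K\|\to\|\psi\|$. Every bounded sequence has a weakly convergent subsequence.

Let $\mathcal D$ be the singlets with finitely many components, each smooth and compactly supported in the open simplex.

**Lemma 1.** *In each charge sector, $\mathcal D$ is dense among the states of finite energy in the norm $\mathcal E^{1/2}$. For $\phi\in\mathcal D$, $\mathcal E[\phi^K]\to\mathcal E[\phi]$.*

**Lemma 2.** *If singlets $\Psi_K$ converge weakly to $\psi$, then $\mathcal E[\psi]\le\liminf\mathcal E[\Psi_K]$.*

### C. Clusters

We adjoin the modes $1<x<2$, which are empty in physical states, and pass to a ring of $L=2K$ sites:

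$$b_z=L^{-1/2}\sum_{0<x<2}e^{i\pi xz}\,b_x .\tag{8}$$

A *configuration* $\omega$ is a set of occupied pairs $(z,\alpha)$. Given integers $R\ge2D$, we call it *separated* if no two partons are at a distance in $(D,R]$. It then consists of $h$ clusters, with charges $Q_1,\dots,Q_h$, diameters at most $D$, and mutual distances above $R$. Write $\overline{\lim}$ for $\limsup_{R\to\infty}\limsup_{K\to\infty}$.

**Lemma 3.** *Let $\rho_K$ be density matrices on the singlets of total momentum 1, with $\limsup{\rm tr}\,\rho_KH_K\le M^2$. After passing to a subsequence,*

$$\lim_{D\to\infty}\overline{\lim}\ {\rm Prob}(\text{not separated})=0,\tag{9}$$

*and for every $D$ and every finite $M_0>0$,*

$$\overline{\lim}\ \Big\langle 1_{\rm sep}\sum_{j=1}^h\min(\mu_{Q_j},M_0)\Big\rangle\le M.\tag{10}$$

Thus the mean total rest mass of the clusters cannot exceed the mass of the state.

## III. Entanglement entropy of a stable hadron

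### A. Continuum limit of the wave function

Let $\Psi_K$ be normalized singlet eigenstates of charge $Q$, with $H_K\Psi_K=M_K^2\Psi_K$ and $\limsup M_K<\Sigma_Q$. Pass to a subsequence with $M_K^2\to E$ and $\Psi_K\to\psi$ weakly. By Lemma 2, $\psi$ has finite energy.

For $\phi\in\mathcal D$ and real $t$, apply Lemmas 1 and 2 to $\Psi_K+t\phi^K$. The terms in $t^2$ cancel, leaving

$$E+2tE\,{\rm Re}\langle\phi,\psi\rangle\ \ge\ \mathcal E[\psi]+2t\,{\rm Re}\,\mathcal E(\phi,\psi).$$

Since $t$ is arbitrary and $\phi$ may be replaced by $i\phi$,

$$\mathcal E(\phi,\psi)=E\langle\phi,\psi\rangle .\tag{11}$$

By Lemma 1 this extends to all $\phi$ of finite energy. In particular $\mathcal E[\psi]=E\|\psi\|^2$.

We now show that no norm is lost. By Lemma 1 and a diagonal choice, there are singlets $\psi_K\to\psi$ strongly, with $\mathcal E[\psi_K]\to\mathcal E[\psi]$. The remainder $\Xi_K=\Psi_K-\psi_K$ converges weakly to zero. The eigenvalue equation gives

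$$\|\Xi_K\|^2\to1-\|\psi\|^2,\qquad \mathcal E[\Xi_K]=M_K^2-2M_K^2\,{\rm Re}\langle\psi_K,\Psi_K\rangle+\mathcal E[\psi_K]\to E\,(1-\|\psi\|^2).$$

Suppose $\|\psi\|<1$, and normalize $\Xi_K$. Its energy tends to $E$. Its probability of forming a single cluster of diameter at most $D$ is a finite sum of terms $L|\langle\omega|\Xi_K\rangle|^2$, one for each configuration up to translation. Each term is a squared overlap with a fixed plane wave, by (B1) below, and so tends to zero.

Hence separated configurations have $h\ge2$, up to vanishing probability. For them, the sum in (10) with $M_0=\Sigma_Q$ is at least $\Sigma_Q$. Equations (9) and (10) then give $\sqrt E\ge\Sigma_Q$, a contradiction. We have proved:

**Theorem 1.** *Every sequence of normalized singlet DLCQ eigenstates of charge $Q$ with $\limsup M_K<\Sigma_Q$ has a subsequence converging strongly to a normalized continuum eigenstate, with convergent mass.*

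**Stable levels.** Suppose the $i$th min-max value $E_i$ of the continuum form is below $\Sigma_Q^2$. Restricting $i$-dimensional subspaces of $\mathcal D$ to the grid shows that the $i$th DLCQ eigenvalue has upper limit at most $E_i$. By Theorem 1, the first $i$ eigenvectors converge along subsequences to orthonormal eigenstates, so the lower limit is at least $E_i$. Every stable level is therefore an eigenvalue, and the limit of the corresponding DLCQ level.

Stable levels exist for all couplings and positive masses. Since $\Sigma_Q\ge2\mu$, they include the lightest hadron and every level below $2\mu$. They also include the lightest state of nonzero baryon number, because each of its decompositions contains a piece of nonzero baryon number, which gives $\Sigma_Q\ge\mu_Q+\mu$.

### B. Reduced density matrix

Fix $0<x_0<1$. Call the modes $x<x_0$ slow and the others fast, and let $\hat\rho$ be the state obtained by tracing out the fast modes. In this subsection $\rho_K$ is any sequence as in Lemma 3.

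Order the eigenvalues of $\hat\rho$ as $\lambda_1\ge\lambda_2\ge\dots$. Ky Fan's maximum principle says that the sum of the $r$ largest is the maximum of ${\rm tr}\,\hat\rho\,\Pi$ over projectors of rank at most $r$. The weight in the tail of the spectrum is therefore

$$\tau_K(y)\equiv\sum_{i>K^y}\lambda_i=1-\max_{{\rm rank}\,\Pi\le K^y}{\rm tr}\,\hat\rho\,\Pi .\tag{12}$$

For $K\ge d+1$, the slow states with at most $N$ partons span at most $(dK+1)^N\le K^{2N}$ dimensions. With (6), this gives for large $K$

$$\tau_K(y)\le{\rm Prob}(n>y/2)\le c/y^2 ,\tag{13}$$

where $c$ is independent of $K$.

Now use $\lambda_i\le1/i$, and Gibbs' inequality with the weights $i^{-1-\epsilon}/\zeta(1+\epsilon)$. The entropy $S(x_0)=-{\rm tr}\,\hat\rho\ln\hat\rho$ obeys

$$\sum_i\lambda_i\ln i\le S\le(1+\epsilon)\sum_i\lambda_i\ln i+\ln\zeta(1+\epsilon).$$

Since $\sum_i\lambda_i\ln i=\ln K\int_0^\infty\tau_K\,dy$, and the integral is bounded by (13) and $\tau_K\le1$,

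$$\frac{S(x_0)}{\ln K}=\int_0^\infty\tau_K(y)\,dy+o(1).\tag{14}$$

Clusters give a sharper bound on the tail. Put $c_D=2^{d(D+1)}$. There are at most $(c_DL)^{r}$ configurations with at most $r$ clusters of diameter at most $D$. Each is created by at most $rd(D+1)$ operators $b_z^\dagger$, and each $b_z^\dagger$ is a sum of a slow and a fast operator. The Schmidt rank of each configuration is thus at most $c_D^{\,r}$.

All these configurations therefore lie in the tensor product of the fast Fock space with one slow subspace of dimension at most $(c_D^2L)^r$. This dimension is below $K^y$ when $r<y$ and $K$ is large. By (12), for each $y>0$ and large $K$,

$$\tau_K(y)\le{\rm Prob}(\text{not separated})+{\rm Prob}(\text{separated},\ h\ge y).\tag{15}$$

### C. Von Neumann entropy

Return to eigenstates $\Psi_K\to\psi$ as in Theorem 1. Let $p_F$ be the probability that all partons are fast, and $p_S$ the probability that all are slow. Define

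$$\kappa(x_0)=1-p_F-p_S={\rm Prob}\big(x_{\min}<x_0\le x_{\max}\big).\tag{16}$$

Consider first $y>1$. The probability of a single cluster of diameter at most $D$ converges to the corresponding part of $\|\psi\|^2$, which tends to 1 as $D\to\infty$. By (15), $\tau_K(y)\to0$.

Next let $0<y<1$. Momentum conservation makes $\hat\rho$ block diagonal in the total slow momentum $P$. The blocks $P=0$ and $P=1$ have rank at most one, and weights $p_F$ and $p_S$.

Take a normalized $\phi\in\mathcal D$ and the state $\phi^K/\|\phi^K\|$. Every other block then has trace $O(1/K)$, because fixing $P$ removes one momentum sum. The largest $K^y$ eigenvalues add up to $p_F+p_S+O(K^{y-1})$, so $\tau_K(y)\to\kappa[\phi]$.

Both $\tau_K$ and $\kappa$ change by at most twice the norm distance between normalized states. Strong convergence gives $\|\Psi_K-\phi^K\|\to\|\psi-\phi\|$, which can be made arbitrarily small. Hence

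$$\tau_K(y)\to\kappa[\psi]\quad(0<y<1),\qquad\tau_K(y)\to0\quad(y>1),\tag{17}$$

and $\kappa[\Psi_K]\to\kappa[\psi]$.

We insert (17) in (14), using (13) for dominated convergence. Every subsequence has a further subsequence to which this argument applies. This yields our main result.

**Theorem 2.** *For any $N_c\ge2$, any coupling and any positive quark masses, singlet DLCQ eigenstates of charge $Q$ with $\limsup M_K<\Sigma_Q$ satisfy*

$$S(x_0)=\kappa(x_0)\ln K+o(\ln K).\tag{18}$$

*Here $\kappa$ is the probability (16) in $\Psi_K$. It converges to its continuum value along every strongly convergent subsequence.*

**Kolmogorov-Sinai bound.** Since $\kappa$ is a probability, the asymptotic rate $S/\chi$ is at most 1 for every stable meson, baryon, multiquark state or nucleus. The number of partons does not enter.

**Parton distributions.** Let $n_<$ be the number of slow partons, so that $C(x_0)=\langle n_<\rangle$. Then

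$$C(x_0)-\kappa(x_0)=\big\langle\max(n_<-1,0)\big\rangle+p_S\ \ge0 .\tag{19}$$

The rate equals the cumulative PDF exactly when there is always at most one slow parton and at least one fast parton. This holds for a two-body state with $x_0\le\frac12$, which recovers (1).

It fails for every stable baryon with $N_c\ge3$. Almost surely at most one parton has $x\ge\frac12$, so $C(\frac12)\ge N_c-1\ge2$, while $\kappa\le1$. The relation $d\kappa/dx_0=f_1$ of [1] is replaced by

$$\frac{d\kappa}{dx_0}=f_{\min}(x_0)-f_{\max}(x_0),\tag{20}$$

where $f_{\min}$ and $f_{\max}$ are the probability densities of the smallest and largest momentum fractions.

**Finite term.** Let $\phi$ be normalized, of definite charge, and have finitely many Hölder continuous components. For $0<P<1$, let $\Phi_P$ be the integral operator with kernels

$$\binom nr^{1/2}\phi_n(x_1,\dots,x_r;\,x_{r+1},\dots,x_n),\qquad1\le r<n .$$

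It maps fast states of total momentum $1-P$ to slow states of total momentum $P$. Put $\sigma(P)=\Phi_P\Phi_P^\dagger$. Appendix D shows that the state $\phi^K/\|\phi^K\|$ has

$$S=\kappa\ln K-p_F\ln p_F-p_S\ln p_S-\int_0^1dP\ {\rm tr}\,\sigma(P)\ln\sigma(P)+o(1).\tag{21}$$

For a two-body meson and $P<x_0\le\frac12$, the eigenvalues of $\sigma(P)$ are the quark and antiquark PDFs divided by $N_c$, each repeated $N_c$ times. Then (21) is the full formula of [1], plus the color term $C(x_0)\ln N_c$ that arises when color labels are retained.

**Chiral baryon.** For one massless flavor, a constant wave function times $\epsilon^{i_1\dots i_{N_c}}$ is annihilated by (4). It is the known massless baryon [11], an exact eigenstate at every $K$, and (21) applies to it directly.

With $r$ slow quarks, the momentum dependence factorizes and the color state is maximally entangled. So for each $1\le r<N_c$, $\sigma(P)$ has $\binom{N_c}{r}$ equal eigenvalues

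$$\sigma_r(P)=(N_c-1)!\;\frac{\sum_{l=0}^r(-1)^l\binom rl(P-lx_0)_+^{r-1}}{(r-1)!}\;\frac{\big(1-P-(N_c-r)x_0\big)_+^{N_c-r-1}}{(N_c-r-1)!}.\tag{22}$$

The two fractions are the slow and fast phase space volumes, and $(\cdot)_+^0$ is the step function. For $x_0\le1/N_c$, the rate is $\kappa=1-(1-N_cx_0)^{N_c-1}$.

For $N_c=3$ and $x_0\le\frac13$, we have $\sigma_1=2(1-2x_0-P)$ on $(0,x_0)$ and $\sigma_2=2\min(P,2x_0-P)$ on $(0,2x_0)$. With $F(t)=3t^2(\ln2t-\frac12)$,

$$S=(6x_0-9x_0^2)\ln K-2(1-3x_0)^2\ln(1-3x_0)+F(1-3x_0)-F(1-2x_0)-2F(x_0)+o(1).\tag{23}$$

At $x_0=\frac13$ this is $\ln K+\ln\frac32+\frac12+o(1)$. The bound of 1 is attained, while the cumulative PDF is $\frac53$.

## IV. Multi-hadron states

Above threshold a state may contain several clusters. Let $\rho_K$ be as in Lemma 3, and choose a subsequence that attains the upper limit of $S/\ln K$. Integrate (15) over $0<y<Y$, and use (13) for $y>Y$:

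$$\int_0^\infty\tau_K\,dy\le Y\,{\rm Prob}(\text{not separated})+\langle1_{\rm sep}\,h\rangle+\frac cY+o(1).$$

Equation (10) with $M_0=\mu$ gives $\overline{\lim}\,\langle1_{\rm sep}h\rangle\le M/\mu$. We let $K,R,D,Y\to\infty$ in this order, and use (9) and (14).

**Theorem 3.** *For any singlet states of total momentum 1, pure or mixed, with $\limsup{\rm tr}\,\rho_KH_K\le M^2$,*

$$\limsup_{K\to\infty}\frac{S(x_0)}{\ln K}\le\frac M\mu .\tag{24}$$

**Bekenstein-Bremermann bound.** Like the bound on information flow [16] discussed in [1], (24) limits a rate of entropy growth by a constant times the energy. Here the inequality and its constant follow from the Hamiltonian.

The multi-meson ensemble of [1] has entropy $x_0K\ln(N_c+1)$, but it is restricted neither in total momentum nor in mass. Theorem 3 excludes such growth for a boosted nucleus of fixed mass. For a stable nucleus, Theorem 2 gives a rate of at most 1, whatever its baryon number.

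## V. Conclusions

In 2D QCD at finite $N_c$, the stable DLCQ levels and their wave functions have continuum limits. Their entanglement entropy per unit rapidity is the probability that the cut divides the partons. This extends the Kolmogorov-Sinai bound from the 't Hooft meson to all stable hadrons, and shows when the rate is a cumulative PDF. For general states, the rate is bounded by the mass in units of the lightest hadron mass.

For the exact massive eigenstates we have proved only the remainder $o(\ln K)$. Establishing (21) for them would require regularity estimates across all Fock sectors, which we have not obtained. We also do not claim that (24) is optimal above threshold.

## Appendix A: Smooth wave functions

Write $T[\psi]=\langle\sum_i1/x_i\rangle$ and $\|J\psi\|_*^2=\sum_a\int dq\,q^{-2}\|J^a_q\psi\|^2$. Cauchy-Schwarz in the variable $y$ of (4) gives

$$\|J''\psi_n\|_*^2\le c\,n(n-1)\int\frac{|\psi_n|^2}{x_1+x_2}\le c\,n\,T[\psi_n].\tag{A1}$$

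So finite energy implies $\|J'\psi_n\|_*<\infty$ for each $n$. As $q\to0$, continuity of translations in $L^2$ gives $\|J'^a_q\psi_n\|\to\|\sum_it_i^a\psi_n\|$. This limit must vanish, so $\psi$ is a singlet.

**Parton number.** Let $\eta_N(n)$ equal 0 for $n\le N$ and 1 for $n\ge2N$, and be linear in between. Then

$$J_q\,\eta_N(n)\psi=\eta_N(n)J_q\psi+[\eta_N(n+2)-\eta_N(n)]\,J''_q\psi .$$

The first term tends to zero in $\|\cdot\|_*$ by dominated convergence. By (A1), the second has squared norm at most $cT[\psi]/N$. Also $T[\eta_N\psi]\to0$. States with finitely many components are therefore dense. By (A1), we can now approximate each component separately in the norm $(T+\|J'\cdot\|_*^2)^{1/2}$.

**Fixed parton number.** Extend $\psi=\psi_n$ by zero to the hyperplane $\sum_i x_i=1$. Let $\tilde J_q\psi=\sum_it_i\psi(x+qe_i)$, with no restriction on the signs of the $x_i$. The additional regions, in which one $x_i$ is negative, are disjoint. With $C_F=\sum_a(T^a)^2$, they contribute

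$$C_F\sum_i\int_0^\infty\frac{dq}{q^2}\,\|1_{x_i<q}\,\psi\|^2=C_F\,T[\psi].$$

We may thus replace $J'$ by $\tilde J$.

Take the unitary Fourier transform on the hyperplane about its center $\bar x=(1/n,\dots,1/n)$. Then $\|\tilde J\psi\|_*=\|U^{1/2}\hat\psi\|$, where on singlets

$$U(z)=\sum_a\int_0^\infty\frac{dq}{q^2}\Big|\sum_it^a_ie^{-iqz_i}\Big|^2=-\frac\pi2\sum_{a,i,j}t_i^at_j^a\,|z_i-z_j| .\tag{A2}$$

This matrix is nonnegative and homogeneous of degree one.

Define $\psi^\epsilon(\bar x+(1-\epsilon)\xi)=\psi(\bar x+\xi)$. It is supported in $x_i\ge\epsilon/n$. By homogeneity, $U^{1/2}\hat\psi^\epsilon$ is a dilate of $U^{1/2}\hat\psi$ times a factor tending to 1, so it converges in $L^2$ as $\epsilon\to0$.

The maps $\psi\mapsto\psi^\epsilon$ are uniformly bounded in the norm $T^{1/2}$, because each new $x_i$ is at least $1-\epsilon$ times the old one. They converge on continuous compactly supported functions, and hence on all $\psi$ with $T[\psi]<\infty$.

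Finally, convolve $\psi^\epsilon$ with a narrow, permutation symmetric mollifier. This multiplies $\hat\psi^\epsilon$ by a bounded function tending to 1, and keeps the support away from the boundary. Both norms converge. All these steps preserve antisymmetry, color and charge, which proves density.

**Restriction to the grid.** For $\phi\in\mathcal D$, $J''_q\phi$ vanishes at small $q$. The singlet condition gives

$$J'_q\phi=\sum_it_i\,[\phi(x+qe_i)-\phi(x+qe_1)]=O(q).$$

The integrands in (5) are thus bounded and Riemann integrable, and the inner sums in (4) converge uniformly. This completes the proof of Lemma 1.

## Appendix B: Local form of the Hamiltonian

Regard momenta as points on the circle $\mathbb R/2\mathbb Z$, represented in $(0,2]$. Order the partons of a configuration by site and label. At finite $K$, the amplitude $\Psi(\omega)=\sqrt L\,\langle\omega|\Psi\rangle$ is

$$\Psi(\omega)=\sqrt{n!}\;2^{-(n-1)/2}\int d^{n-1}x\ e^{i\pi\sum_ix_iz_i}\,\Psi_n(x).\tag{B1}$$

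At $K=\infty$ we use (B1) for finite nonempty configurations on $\mathbb Z$. We now allow any $\phi_n$ on the torus $\sum_i x_i=p$ mod 2. Then $\phi(\omega+z)=e^{i\pi pz}\phi(\omega)$, and we call $\phi$ a Bloch function.

A *shape* is a configuration whose leftmost site is 0. By Plancherel's theorem, (B1) is a unitary map onto $\ell^2(\text{shapes})$. A Bloch function is an orthogonal sum of components with total momentum $P_{\rm tot}\in p+2\mathbb Z$.

**Bounded kernels.** Fix $s\ge0$. Let $\varepsilon(x)=m_\alpha^2/x+s^2x$ on $(0,1]$, and $\varepsilon=+\infty$ on $(1,2]$. This function is lower semicontinuous on the circle, so we can choose continuous $0\le\varepsilon_j\uparrow\varepsilon$. Choose also continuous $0\le w_j(q)\uparrow1/q$ with compact support in $(0,2)$, and a continuous $\eta(x)$ equal to 1 on $[0,1]$ and to 0 near 2.

For kernels $u,v$, define $J_q[u,v]$ by inserting $u(q,x_i+q)$ in the first term of (4), and replacing $\int_0^qdy$ by $\int_0^2dy\,v(q,y)$ in the second. Take

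$$u_j=w_j(q)\,\eta(x)\,1_{q<x},\qquad v_j=w_j(q)\,1_{y<q},$$

and set

$$\mathcal E_j[\Psi]=\Big\langle\sum_i\varepsilon_j(x_i)\Big\rangle+\frac{g^2}\pi\sum_a\int_0^2dq\,\|J^a_q[u_j,v_j]\Psi\|^2 .\tag{B2}$$

These forms increase with $j$. If $\Psi$ is supported in $x_i\le1$, all momentum transfers are at most 2, and the limit is $\mathcal E+s^2\langle P_{\rm tot}\rangle$. Otherwise the limit is infinite.

For all $K\le\infty$, Cauchy-Schwarz in $i$ and in $y$ gives

$$\sum_a\int dq\,\|J^a_q[u,v]\Psi\|^2\le c\,\Big(\sup_x\int dq\,|u|^2+\sup_q\int dy\,|v|^2\Big)\langle n^2\rangle .\tag{B3}$$

In particular $\mathcal E_j\le c_j\langle n^2\rangle$.

**Finite range.** The kernel $u_j$ jumps only on $x=q$, and $v_j$ only on $y=q$ and $y=0$. Smooth these jumps in strips of width $\epsilon$. For the resulting differences, the bracket in (B3) is $O(\epsilon+1/K)$. Then approximate the smoothed kernels and $\sqrt{\varepsilon_j}$ uniformly by trigonometric polynomials $u$, $v$ and $\vartheta_\alpha$. Define

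$$O^a=\frac g{\sqrt{2\pi}}\int_0^2dq\,J^a_q[u,v],\qquad O^\alpha=L^{-1/2}\sum_x\vartheta_\alpha(x)\,b_{x\alpha}.$$

By (8), these are finite linear combinations of $b_z^\dagger b_{z'}$, $b_zb_{z'}$ and $b_z$, with coefficients independent of $K$. They annihilate the vacuum, and the same combinations define them on $\mathbb Z$.

Different values of $q$ carry different lattice momenta. Plancherel's theorem therefore gives, for all $K\le\infty$,

$$\sum_{\omega\ne\emptyset}|(O^a\Psi)(\omega)|^2=\frac{g^2}\pi\int dq\,\|J_q^a[u,v]\Psi\|^2,\qquad\sum_{\alpha,\omega}|(O^\alpha\Psi)(\omega)|^2=\Big\langle\sum_i|\vartheta(x_i)|^2\Big\rangle .$$

These sums run over configurations, not just shapes.

Put $\mathcal E_{\rm loc}[\Psi]=\sum_O\sum_\omega|(O\Psi)(\omega)|^2$. The term $\omega=\emptyset$ for $O^a$ vanishes on singlets and is nonnegative in general. By (B3) and the triangle inequality, for any $j$ and $\delta>0$ we can choose the polynomials so that

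$$\mathcal E_{\rm loc}[\Psi]\le\mathcal E_j[\Psi]+\delta\langle n^2\rangle\qquad\text{for singlets at large }K,\tag{B4}$$

$$\mathcal E_{\rm loc}[\phi]\ge\mathcal E_j[\phi]-\delta\langle n^2\rangle\qquad\text{for Bloch functions with }\langle n^2\rangle<\infty.\tag{B5}$$

**Proof of Lemma 2.** We may assume that the energies are bounded. By (B1), weak convergence implies $\Psi_K(\omega)\to\psi(\omega)$ for each $\omega$. Fatou's lemma gives $\mathcal E_{\rm loc}[\psi]\le\liminf\mathcal E_{\rm loc}[\Psi_K]$, and likewise for $\langle n^2\rangle$. Apply (B4), (B5) and (6) with $s=0$. Then let $\delta\to0$ and $j\to\infty$.

## Appendix C: The mass of the clusters

We prove Lemma 3. Let $\pi_K(r)$ be the mean number of parton pairs at distance $r$. By (6), $\sum_r\pi_K(r)$ is bounded. Along a subsequence, $\pi_K$ converges pointwise to a summable function. The probability of not being separated is at most $\sum_{D<r\le R}\pi_K(r)$, which proves (9).

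**Limiting density of clusters.** Let $\rho_{K,R}$ be the reduced state on the sites $[-R,R]$. Since $\rho_K$ has fixed momentum, it is translation invariant. So $L\langle\omega|\rho_{K,R}|\omega\rangle\le\langle n\rangle$ for every nonempty $\omega$. Along a further subsequence, the positive matrices

$$G_R=\lim_KL\,\rho_{K,R}$$

exist on nonempty configurations for every $R$.

Let $B^\dagger$ be a polynomial in creation operators that creates a finitely supported vector $\xi$ from the vacuum. Let $\Pi_R$ project on an empty window $[-R,R]$. For large $R$,

$$\langle\xi|\rho_{K,R}|\xi\rangle={\rm tr}\,\rho_K\,B^\dagger\Pi_RB ,$$

and this decreases with $R$. Hence $G=\lim_RG_R$ exists and is positive. It is translation invariant, because a window shifted by $z$ lies between the windows of radii $R-|z|$ and $R+|z|$.

For a shape $\omega$, $G_R(\omega,\omega)$ is the limiting mean number of its translates that are alone in the window centered on their leftmost site. For shapes of diameter at most $R$, distinct occurrences contain disjoint sets of partons. Writing $|\omega|$ for the parton number, (6) gives

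$$\sum_{\rm shapes}|\omega|^2\,G(\omega,\omega)\le M^2/m^2 .\tag{C1}$$

With shapes as matrix indices, $z\mapsto G(\omega+z,\omega')$ is a positive definite function on $\mathbb Z$, with finite trace at $z=0$. By Herglotz's theorem, it is the Fourier transform of a positive matrix-valued measure on the circle. Diagonalizing the density of this measure with respect to its trace gives

$$G(\omega,\omega')=\int d\nu(\phi)\ \phi(\omega)\,\overline{\phi(\omega')},\tag{C2}$$

where $\nu$ is a finite positive measure on normalized Bloch functions.

**Energy.** Let $O$ be one of the operators of Appendix B. For any window containing its support,

$${\rm tr}\,\rho_KO^\dagger O=\sum_{\omega}\langle O^\dagger\omega|\rho_{K,R}|O^\dagger\omega\rangle .$$

The vector $O^\dagger\omega$ has no vacuum component, since $O|0\rangle=0$. Keep finitely many terms of the sum, let $K\to\infty$ and then $R\to\infty$, and finally restore all terms. With (B4), (6) and (C2), this gives

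$$M^2+s^2+\delta\frac{M^2}{m^2}\ \ge\ \sum_{O,\omega}\langle O^\dagger\omega|G|O^\dagger\omega\rangle=\int d\nu\ \mathcal E_{\rm loc}[\phi].$$

Use (B5) and (C1), let $\delta\to0$, and then let $j\to\infty$ by monotone convergence. We find that $\nu$-almost every $\phi$ is supported in $x_i\le1$, and

$$M^2+s^2\ge\int d\nu\ \big(\mathcal E[\phi]+s^2\langle P_{\rm tot}\rangle_\phi\big).\tag{C3}$$

The form $\mathcal E$ is diagonal in $Q$ and $P_{\rm tot}$. Rescaling all momenta in (4) and (5) shows that a normalized component has $\mathcal E\ge\mu_Q^2/P_{\rm tot}$. Since $\mu_Q^2/P_{\rm tot}+s^2P_{\rm tot}\ge2s\mu_Q$, the choice $s=M$ in (C3) yields

$$\sum_{\rm shapes}\mu_{Q(\omega)}\,G(\omega,\omega)\le M .\tag{C4}$$

Every cluster of a separated configuration is counted by $G_R(\omega,\omega)$ for some shape of diameter at most $D$. There are finitely many such shapes, so the left side of (10) is at most

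$$\lim_{R\to\infty}\sum_{{\rm diam}\,\omega\le D}\min(\mu_{Q(\omega)},M_0)\,G_R(\omega,\omega).$$

By (C4) this is at most $M$, which proves (10).

## Appendix D: The finite term

Let $\phi$ have at most $N$ partons and Hölder exponent $0<\beta\le1$. Its grid norm and the probabilities in (16) converge with error $O(K^{-\beta})$. These errors remain negligible after multiplication by $\ln K$.

Up to normalization, the block of $\hat\rho$ at $0<P<1$ is $K^{-1}\sigma_K(P)$, where $\sigma_K$ is $\sigma$ computed with the grid measure. Even numbers of slow partons occur at $P\in\mathbb Z/K$, and odd numbers at $P\in(\mathbb Z+\frac12)/K$. The parity of $n$ is fixed by the charge, so $\sigma(P)$ is also the direct sum of an even and an odd part. Treating the two parts separately,

$$S=\kappa\ln K-p_F\ln p_F-p_S\ln p_S-\frac1K\sum_{0<P<1}{\rm tr}\,\sigma_K(P)\ln\sigma_K(P)+o(1).$$

For almost every $P$, and grid points $P_K\to P$ of either parity, each ${\rm tr}\,\sigma_K(P_K)^l$ is a Riemann sum converging to the trace for the corresponding part of $\sigma(P)$. The ordered eigenvalues therefore converge.

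To control their tail, replace the kernel of $\Phi_P$ by one that is constant in the slow variables on cubes of side $\epsilon$. The new kernel has rank $O(\epsilon^{-N})$, and the error is $O(\epsilon^\beta)$ in Hilbert-Schmidt norm, uniformly in $P$ and $K$. The eigenvalues of $\sigma_K$ beyond the $i$th thus sum to $O(i^{-2\beta/N})$, so the $i$th is $O(i^{-1-2\beta/N})$. Dominated convergence in $i$ and $P$ proves (21).

## References

[1] Y. Liu, M. A. Nowak and I. Zahed, "Entanglement entropy and flow in two dimensional QCD: parton and string duality," arXiv:2202.02612.

[2] A. Stoffers and I. Zahed, Phys. Rev. D **88**, 025038 (2013).

[3] D. E. Kharzeev and E. M. Levin, Phys. Rev. D **95**, 114008 (2017).

[4] G. 't Hooft, Nucl. Phys. B **75**, 461 (1974).

[5] Y. Liu, M. A. Nowak and I. Zahed, "Rapidity evolution of the entanglement entropy in quarkonium: parton and string duality," arXiv:2203.00739.

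[6] A. Dumitru and E. Kolbusz, "Quark and gluon entanglement in the proton on the light cone at intermediate x," arXiv:2202.01803.

[7] P. J. Ehlers, "Entanglement between valence and sea quarks in hadrons of 1+1 dimensional QCD," arXiv:2209.09867.

[8] W. Zhang, W. Qian, Y. Zhou, Y. Li and Q. Wang, arXiv:2512.21228; W. Zhang, Y. Zhou, Y. Li and Q. Wang, arXiv:2607.24068.

[9] W. Zhang, Y. Zhou, Y. Li and Q. Wang, "Partonic entanglement within the proton," arXiv:2612.45810.

[10] H. C. Pauli and S. J. Brodsky, Phys. Rev. D **32**, 2001 (1985).

[11] K. Hornbostel, S. J. Brodsky and H. C. Pauli, Phys. Rev. D **41**, 3814 (1990).

[12] B. van de Sande, arXiv:hep-ph/9605409; E. Katz, G. Marques Tavares and Y. Xu, arXiv:1405.6727.

[13] P.-L. Lions, Ann. Inst. H. Poincaré Anal. Non Linéaire **1**, 109 (1984).

[14] M. Lewin, "Geometric methods for nonlinear many-body quantum systems," arXiv:1009.2836.

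[15] U. Mosco, Adv. Math. **3**, 510 (1969).

[16] H. J. Bremermann, in *Proceedings of the Fifth Berkeley Symposium on Mathematical Statistics and Probability* (1967); J. D. Bekenstein, Phys. Rev. Lett. **46**, 623 (1981).
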